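\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A classification of links up to weak cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak cobordism of links is a concordance on a distinguished component, while the other components may sweep out surfaces of any genus that lift to the infinite cyclic cover. Davis and Park determined which $3$-component links are weakly cobordant to the unlink, and asked for the classification with any number of components. We give this classification, in the smooth and topological categories, in terms of a hermitian matrix of rational functions and the concordance class of the distinguished component marked by elements of its Alexander module. We also determine the range of these invariants. Finally, we show that for every $n\geq 4$, the weak cobordism class of an $n$-component link is not determined by those of its proper sublinks.
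\end{abstract}
\maketitle

\section{Introduction}

Weak cobordism of $2$-component links was introduced by Cochran~\cite{Cochran}. It is coarser than concordance, since only the first component is required to trace out an annulus. Nevertheless, it preserves Cochran's invariants $\beta^i$, which are equivalent to the $\eta$-function of Kojima and Yamasaki~\cite{KojimaYamasaki}; see also~\cite{Jin}. The latter records how the lifts of the second component link each other in the infinite cyclic cover of the exterior of the first.

For links with three components, Davis and Park~\cite{DavisPark} recently introduced a further sequence of invariants, the $\gamma$-invariants. They determine when such a link is weakly cobordant to the unlink, in terms of the concordance class of the distinguished component, an equality in Alexander modules, and the $\beta$- and $\gamma$-invariants~\cite[Theorem 6.2]{DavisPark}. They also show that the $\beta$- and $\gamma$-invariants alone do not suffice~\cite[Theorem 6.3]{DavisPark}. In~\cite[Section 8]{DavisPark}, they pose the problem of classifying links with an arbitrary number of components up to weak cobordism. This paper solves that problem, and describes two phenomena that prevent the answer from being assembled out of the $3$-component case.

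\medskip
We allow several distinguished components, as this costs nothing. An \emph{admissible link} is an ordered oriented link $L=K\cup J_1\cup\dots\cup J_n$ in $S^3$, where $K$ is a link with $\mu\geq 1$ components and each $J_i$ is a knot having linking number zero with every component of $K$. We write $X_K$ for the exterior of $K$, and $X_C$ for the exterior of a concordance $C$. A \emph{weak cobordism} between admissible links $L$ and $L'$ is a properly embedded disjoint union
$$ C\sqcup Y_1\sqcup\dots\sqcup Y_n\subset S^3\times[0,1], $$
where $C$ is a concordance from $K$ to $K'$, and $Y_i$ is a compact connected oriented cobordism from $J_i$ to $J_i'$ such that $H_1(Y_i)\to H_1(X_C)\cong\Z^\mu$ is zero. The problem of Davis and Park is the case $\mu=1$.

Set $\Lambda:=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$ and let $Q$ be its field of fractions. Each $J_i$ lifts to the maximal abelian cover of $X_K$, and a choice of lifts gives classes
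$$ x_1,\dots,x_n\in H_1(X_K;\Lambda) $$
in the Alexander module of $K$. We say that $L$ is \emph{of torsion type} if these classes are torsion. This is automatic when $K$ is a knot, and more generally when the Alexander polynomial of $K$ is non-zero. For such a link, the equivariant linking numbers of the lifts form a hermitian $n\times n$ matrix $\ell(L)$ over $Q$, see Subsection~\ref{sub:Linking}. When $\mu=1$, its diagonal entries are $\eta$-functions. Translating the $i$-th lift by $g_i\in\Z^\mu$ replaces $x_i$ by $g_ix_i$ and $\ell_{ij}$ by $g_ig_j^{-1}\ell_{ij}$. We can now state the classification.

\begin{theorem}
\label{thm:main}
Two admissible links $L$ and $L'$ of torsion type are weakly cobordant if and only if there are a concordance $C$ from $K$ to $K'$ and choices of lifts such that
\begin{enumerate}
\item the classes $x_i$ and $x_i'$ have the same image in $H_1(X_C;\Lambda)$ for every $i$;
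\item the matrices $\ell(L)$ and $\ell(L')$ are equal.
\end{enumerate}
In this case, $C$ itself extends to a weak cobordism.
\end{theorem}

For $\mu=1$, Theorem~\ref{thm:main} applies to all admissible links. For $\mu>1$ and links that are not of torsion type, we only obtain the less explicit criterion of Proposition~\ref{prop:Tubing}. The next result describes which values the invariants take. Here $\Bl$ denotes the Blanchfield pairing.

\begin{theorem}
\label{thm:Realization}
Let $K$ be a knot, let $x_1,\dots,x_n$ be elements of $H_1(X_K;\Lambda)$, and let $\ell$ be a hermitian $n\times n$ matrix over $\Q(t)$. These data arise from an admissible link if and only if $\ell_{ij}\equiv\Bl(x_i,x_j)$ modulo $\Lambda$ and $\ell_{ii}(1)=0$ for all $i$ and $j$.
\end{theorem}

When the Alexander module vanishes, the two theorems give a purely algebraic answer.

\begin{corollary}
\label{cor:Trivial}
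Topological weak cobordism classes of admissible links for which $K$ is a knot of Alexander polynomial one correspond bijectively to hermitian $n\times n$ matrices $\ell$ over $\Z[t^{\pm1}]$ with $\ell_{ii}(1)=0$, modulo the relation $(\ell_{ij})\sim(t^{k_i-k_j}\ell_{ij})$ for $k\in\Z^n$. The same holds in the smooth category when $K$ is the unknot.
\end{corollary}

The first new phenomenon is already visible here. A product such as $\ell_{12}\ell_{23}\ell_{31}$ is independent of the lifts, whereas the $3$-component sublinks determine it only up to a power of $t$, see Proposition~\ref{prop:Cycle}. The second comes from the fact that a single concordance must satisfy condition~(1) for all $i$. We call a link \emph{weakly trivial} if it is weakly cobordant to the unlink, and for $I\subset\{1,\dots,n\}$ we write $L_I:=K\cup\bigcup_{i\in I}J_i$. The family of those $I$ for which $L_I$ is weakly trivial is closed under taking subsets. There is no other constraint, even if $\ell(L)$ vanishes.

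\begin{theorem}
\label{thm:Sublinks}
Let $\mathcal{F}$ be a non-empty family of subsets of $\{1,\dots,n\}$ which is closed under taking subsets. There is an admissible link $L$, with $K$ a knot and $\ell(L)=0$, such that $L_I$ is smoothly slice if $I\in\mathcal{F}$, and is not topologically weakly trivial if $I\notin\mathcal{F}$.
\end{theorem}

\begin{remark}
Since weak cobordism contains knot concordance as the case $n=0$, a classification has to refer to concordances of $K$. One might still hope to replace condition~(1) by a condition on Blanchfield pairings, but the natural candidate is vacuous. Indeed, let $K$ and $K'$ be concordant knots and let $P$ be a Lagrangian of $\Bl_K\oplus-\Bl_{K'}$ over $\Q[t^{\pm1}]$. If $\ell(L)=\ell(L')$, then the elements $(x_i,-x_i')$ generate an isotropic submodule $M$, and so they lie in the Lagrangian $M+(M^\perp\cap P)$. Theorem~\ref{thm:Sublinks} shows that it can happen that no Lagrangian containing $M$ comes from a concordance.
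\end{remark}

\medbreak
In Section~\ref{sec:Prelim}, we define the matrix $\ell(L)$ and explain how to compute it. Theorem~\ref{thm:main} is proved in Section~\ref{sec:ProofMain}. The remaining results are proved in Section~\ref{sec:Applications}.

\subsection*{Notation and conventions.}
Unless a category is specified, statements hold both for smooth and for locally flat surfaces. We identify $\Z^\mu$ with the group of monomials in $\Lambda$, and the involution of $Q$ that inverts monomials is denoted by a bar. The augmentation $\Lambda\to\Z$ is written $f\mapsto f(1)$. Finally, $J^+$ denotes the zero-framed push-off of a knot $J$, and $-J$ its reversed mirror image.

\section{Preliminaries}
\label{sec:Prelim}

Subsection~\ref{sub:Twisted} fixes our conventions for twisted homology. Subsection~\ref{sub:Linking} introduces the matrix $\ell(L)$. The material in this section is standard.

\subsection{Twisted homology}
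\label{sub:Twisted}

Let $X$ be the exterior of a $\mu$-component link or concordance. The oriented meridians identify $H_1(X)$ with $\Z^\mu$, and we write $\wt X$ for the corresponding cover. We set $H_*(X;\Lambda):=H_*(\wt X)$ and $H_*(X;Q):=Q\otimes_\Lambda H_*(\wt X)$, and similarly for pairs. If $C$ is a concordance from $K$ to $K'$, we identify $\wt X_K$ and $\wt X_{K'}$ with the parts of $\wt X_C$ that lie over $X_K$ and $X_{K'}$. These identifications are unique up to deck transformations, an ambiguity which is absorbed by the choice of lifts in Theorem~\ref{thm:main}.

Let $a$ and $b$ be chains of complementary dimensions in $\wt X$ such that the projection of each misses the projection of the boundary of the other. Their \emph{equivariant intersection number} is
$$ a\cdot b:=\sum_{g\in\Z^\mu}(a,gb)\,g\ \in\Lambda, $$
where $(-,-)$ is the ordinary intersection number. It is linear in $a$ and antilinear in $b$, and it extends to chains with coefficients in $Q$. Its augmentation is the intersection number of the projections of $a$ and $b$.

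\begin{lemma}
\label{lem:FormVanishes}
If $C$ is a concordance from $K$ to $K'$, then the equivariant intersection form on $H_2(X_C;Q)$ is zero.
\end{lemma}
\begin{proof}
Alexander duality gives $H_*(X_C,X_K;\Z)=0$. The chain complex of $(\wt X_C,\wt X_K)$ is homotopy equivalent to a finite complex of finitely generated free $\Lambda$-modules. The rank over $Q$ of each differential is at least the rank of its augmentation, so $H_*(X_C,X_K;Q)=0$. Thus every class in $H_2(X_C;Q)$ comes from the boundary. Two such classes have disjoint representatives, lying at different depths in a collar.
\end{proof}

\subsection{The linking matrix}
\label{sub:Linking}

Let $a$ and $b$ be $1$-cycles in the interior of $\wt X_K$ that have disjoint projections and represent torsion classes. Choose a non-zero $r\in\Lambda$ and a $2$-chain $A$ with $\partial A=ra$, and set
$$ \wt\lk(a,b):=\frac1r\,A\cdot b\ \in Q. $$
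Since a non-zero multiple of $b$ is a boundary, every $2$-cycle has intersection number zero with $b$. Consequently, $\wt\lk(a,b)$ depends neither on $r$ nor on $A$, even if $H_1(X_K;\Lambda)$ is not torsion. If $\partial B=sb$ with $s\neq0$, then counting the endpoints of the $1$-chains $A\cap gB$ gives $\partial A\cdot B=A\cdot\partial B$. It follows that $\wt\lk(b,a)=\overline{\wt\lk(a,b)}$. Replacing $a$ or $b$ by a homologous cycle changes $\wt\lk(a,b)$ by an element of $\Lambda$, and the resulting $Q/\Lambda$-valued pairing on torsion classes is the Blanchfield pairing $\Bl$ of~\cite{Blanchfield}.

\begin{definition}
Let $L$ be an admissible link of torsion type with chosen lifts $\wt J_i$, and let $\wt J_i^+$ be the lift of $J_i^+$ that is adjacent to $\wt J_i$. The \emph{linking matrix} $\ell(L)$ has entries
$$ \ell_{ij}:=\wt\lk(\wt J_i,\wt J_j^+). $$
\end{definition}

When $K$ is a knot, one can take $r$ to be the Alexander polynomial of $K$, so that $r(1)=\pm1$. Projecting $A$ to $S^3$ then shows that
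\begin{equation}
\label{eq:Augmentation}
\ell_{ij}(1)=\lk(J_i,J_j^+).
\end{equation}
Moreover, $\ell(L)$ can be read off from a Seifert surface $F$ for $K$ that misses the $J_i$. Let $e_1,\dots,e_{2g}$ be curves forming a basis of $H_1(F)$, with push-offs $e_a^\pm$. Set $V_{ab}:=\lk(e_a^+,e_b)$ and let $v_i$ be the column vector with entries $\lk(J_i,e_b)$. The cover $\wt X_K$ is a union of copies $t^kE$ of the manifold $E$ obtained by cutting $X_K$ along $F$. We name the sides of $F$ so that $e_a^+$ is glued to $te_a^-$, and we lift all the $J_i$ to $E$. The following formula is well known; compare~\cite{TsukamotoYasuhara}.

\begin{lemma}
\label{lem:Seifert}
With this notation, $\ell_{ij}=\lk(J_i,J_j^+)+(t-1)\,v_i^T(V-tV^T)^{-1}v_j$.
\end{lemma}
\begin{proof}
Define $c\in Q^{2g}$ by $c^T(V-tV^T)=v_i^T$. A class in $H_1(E)$ is determined by its linking numbers with the $e_b$. Therefore $J_i-\sum_ac_a(e_a^+-te_a^-)$ bounds a chain $A\in Q\otimes_\Z C_2(E)$. The image of $A$ in the cover has boundary $\wt J_i$. Its intersection with $\wt J_j^+$ can be computed in $E\subset S^3$, where it equals $\lk(\partial A,J_j^+)=\lk(J_i,J_j^+)-(1-t)c^Tv_j$.
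\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:ProofMain}

Throughout this section, $L$ and $L'$ are admissible links with chosen lifts, and $C$ is a concordance from $K$ to $K'$. A \emph{singular system} consists of compact connected oriented surfaces $Y_1,\dots,Y_n$ and maps $f_i\colon Y_i\to\wt X_C$ such that $f_i$ identifies $\partial Y_i$ with $\wt J_i'-\wt J_i$. We require the projection of $\bigsqcup_i Y_i$ to $X_C$ to be a proper generic immersion, so that its only singularities are finitely many transverse interior double points. A connected surface in $X_C$ lifts to $\wt X_C$ exactly when its first homology maps trivially to $H_1(X_C)$. Hence $C$ extends to a weak cobordism if and only if, for some choice of lifts, there is a singular system without double points.

The proof has three steps. We first relate condition~(1) to the existence of a singular system. We then compute the intersection numbers of such a system, and finally we remove its double points.

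\begin{lemma}
\label{lem:Existence}
A singular system exists if and only if $x_i$ and $x_i'$ have the same image in $H_1(X_C;\Lambda)$ for every $i$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Conversely, homologous oriented loops cobound a map of a compact oriented surface. As $\wt X_C$ is connected, we can make this surface connected by adding tubes mapped to arcs. In the smooth category, a small homotopy relative to the boundary turns the projection into a proper generic immersion, and this homotopy lifts to the cover.

In the topological category, the complement of an interior point of $X_C$ has a smooth structure extending that of the boundary~\cite[Section 8.2]{FreedmanQuinn}. Removing the preimages of this point does not change $H_1(\wt X_C)$, so the same argument applies in this smooth structure.
\end{proof}

Given a singular system, push each $Y_j$ along a generic normal vector field which induces the zero framing on the boundary. This gives a surface $Y_j^+$ in $\wt X_C$ with boundary $(\wt J_j')^+-\wt J_j^+$. The \emph{intersection matrix} of the system has entries
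$$ \lambda_{ij}:=Y_i\cdot Y_j^+\in\Lambda. $$
To describe it, let $p$ be a double point and order its two preimages $y\in Y_i$ and $z\in Y_j$. The \emph{label} of $p$ is the element $g(p)\in\Z^\mu$ such that $f_i(y)=g(p)f_j(z)$. Reversing the order inverts the label and leaves the sign $\eps(p)$ unchanged. We have
\begin{equation}
\label{eq:DoublePoints}
\lambda_{ij}=\sum_{p}\eps(p)g(p)\quad(i\neq j),\qquad\qquad
\lambda_{ii}=e(Y_i)+\sum_{p}\eps(p)\big(g(p)+g(p)^{-1}\big).
\end{equation}
The first sum runs over the intersections of $Y_i$ with $Y_j$ and the second over the self-intersections of $Y_i$, while the integer $e(Y_i)$ counts the zeros of the normal vector field. The augmentation $\lambda_{ii}(1)$ is an ordinary intersection number in $S^3\times[0,1]$. Up to sign, it is therefore the difference between $\lk(J_i',(J_i')^+)$ and $\lk(J_i,J_i^+)$. Both are zero, so
\begin{equation}
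\label{eq:Diagonal}
\lambda_{ii}(1)=0.
\end{equation}

The next lemma is a chain level form of the familiar relation between the linking pairing of a boundary and the intersection form of a $4$-manifold. For torsion classes in a module that need not be torsion, compare~\cite[Section 3]{Conway}. Because the cycles are fixed, the equality holds in $Q$ and not merely in $Q/\Lambda$.

\begin{lemma}
\label{lem:Difference}
If $L$ and $L'$ are of torsion type, then the intersection matrix of every singular system is
$$ \lambda=\pm\big(\ell(L')-\ell(L)\big), $$
where the sign depends only on orientation conventions.
\end{lemma}
\begin{proof}
Fix $i$ and $j$. After a homotopy, we may assume that $Y_i$ and $Y_j^+$ are products in collars $X_K\times[0,1]$ and $X_{K'}\times[0,1]$ of the two ends of $X_C$, where depth $0$ corresponds to the boundary. Since the links are of torsion type, there are $2$-chains $A,B$ in $\wt X_K$ and $A',B'$ in $\wt X_{K'}$, with coefficients in $Q$, such that
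$$ \partial A=\wt J_i,\qquad\partial B=\wt J_j^+,\qquad\partial A'=\wt J_i',\qquad\partial B'=(\wt J_j')^+. $$
Close up $Y_i$ to a cycle $\widehat Y$ by adding $A-A'$ at depth $0$. Remove from $Y_j^+$ its parts in the collars, and close up the rest to a cycle $\widehat Z$ by adding $B-B'$ at depth $1$.

The projections of $A$ and $A'$ miss that of $\widehat Z$, so there are three contributions to $\widehat Y\cdot\widehat Z$. The intersections outside the collars give $\lambda_{ij}$. The intersections of $\wt J_i\times[0,1]$ with the translates of $B\times\{1\}$ give $\pm\wt J_i\cdot B=\pm\ell(L)_{ij}$. Those at the other end give $\mp\ell(L')_{ij}$, the sign being opposite because $X_K$ and $X_{K'}$ occur in $\partial X_C$ with opposite orientations. By Lemma~\ref{lem:FormVanishes}, the three contributions add up to zero.
\end{proof}

It remains to remove the double points. Since the genus of the $Y_i$ is unrestricted, the usual tubing construction is available. The point to check is that it can be performed without losing the lifts.

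\begin{proposition}
\label{prop:Tubing}
Let $L$ and $L'$ be arbitrary admissible links. The concordance $C$ extends to a weak cobordism if and only if, for some choice of lifts, there is a singular system whose intersection matrix is zero.
\end{proposition}
\begin{proof}
If a singular system has no double points, then~(\ref{eq:DoublePoints}) shows that $\lambda$ is a diagonal matrix of integers. It vanishes by~(\ref{eq:Diagonal}).

Conversely, assume that $\lambda=0$. We first arrange that the double points can be grouped into pairs in such a way that, for suitable orderings of their preimages, the two points of a pair involve the same ordered pair of surfaces, have the same label, and have opposite signs. For intersections between distinct surfaces, such a grouping exists by the first formula in~(\ref{eq:DoublePoints}). Next, consider the self-intersections of $Y_i$ whose label is $g$ or $g^{-1}$, where $g\neq1$. Since $\Z^\mu$ is torsion free, we have $g\neq g^{-1}$. Order the preimages of each of these points so that its label is $g$. The sum of their signs is then the coefficient of $g$ in $\lambda_{ii}$, which is zero. Finally, adding a local kink to $Y_i$ creates a single double point with label $1$ and either sign. This is a homotopy supported in a small ball, so it lifts. We add kinks until the self-intersections with label $1$ also have total sign zero.

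Now take a pair $p,q$ with common label $g$, and with ordered preimages $(y_p,z_p)$ and $(y_q,z_q)$ in $Y_i\times Y_j$. The case $i=j$ is allowed. As $Y_j$ is connected, there is an embedded arc $\gamma$ from $z_p$ to $z_q$ in the interior of $Y_j$ that meets no other preimage of a double point. Remove small discs around $y_p$ and $y_q$ from $Y_i$, and glue in the restriction to $\gamma$ of a small normal circle bundle of $Y_j$. The new surface is connected, and it is oriented because $\eps(p)=-\eps(q)$. The points $p$ and $q$ have disappeared, and no double point has been created.

The path $gf_j(\gamma)$ in $\wt X_C$ starts at $gf_j(z_p)=f_i(y_p)$ and ends at $gf_j(z_q)=f_i(y_q)$. Therefore the lift of the tube that runs along this path matches $f_i$ at both ends. We thus obtain a new singular system, in which the signs and labels of the other double points are unchanged. Repeating the operation for every pair gives a singular system without double points.
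\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a weak cobordism, lift each $Y_i$ to $\wt X_C$ and use the boundary of this lift to choose $\wt J_i$ and $\wt J_i'$. We get a singular system without double points, so its intersection matrix is zero. Conditions~(1) and~(2) follow from Lemmas~\ref{lem:Existence} and~\ref{lem:Difference}.

Conversely, assume that~(1) and~(2) hold. Lemma~\ref{lem:Existence} provides a singular system in the exterior of $C$, and its intersection matrix is zero by Lemma~\ref{lem:Difference}. Proposition~\ref{prop:Tubing} then extends $C$ to a weak cobordism.
\end{proof}

\section{Applications}
\label{sec:Applications}

We determine the range of the invariants in Subsection~\ref{sub:Realization}, and treat two special cases of the classification in Subsection~\ref{sub:Special}. Subsection~\ref{sub:Sublinks} contains the proof of Theorem~\ref{thm:Sublinks}.

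\subsection{Realization of the invariants}
\label{sub:Realization}

We begin with a statement that holds for any $\mu$.

\begin{proposition}
\label{prop:Torsor}
Let $L$ be an admissible link of torsion type. The linking matrices of the admissible links having the same $K$ and the same classes $x_1,\dots,x_n$ are exactly the matrices $\ell(L)+B$, where $B$ is a hermitian matrix over $\Lambda$ with $B_{ii}(1)=0$ for all $i$.
\end{proposition}
\begin{proof}
Let $L'$ be such a link. By Lemma~\ref{lem:Existence}, there is a singular system in the exterior of the product concordance. Lemma~\ref{lem:Difference} and~(\ref{eq:Diagonal}) show that $\ell(L')-\ell(L)$ has the stated form.

For the converse, push a finger of $J_i$ along an arc in $X_K$ and through $J_j$. This is a homotopy, so it preserves the classes $x_1,\dots,x_n$. Its trace is a singular system with exactly one double point. Any label $g$ can be obtained by winding the arc around $K$, and either sign can be obtained by adding a half twist to the finger. If $i\neq j$, then Lemma~\ref{lem:Difference} shows that the move adds $\pm g$ to $\ell_{ij}$ and $\pm g^{-1}$ to $\ell_{ji}$. If $i=j$, then~(\ref{eq:DoublePoints}) and~(\ref{eq:Diagonal}) show that it adds $\pm(g+g^{-1}-2)$ to $\ell_{ii}$. The other entries do not change. Every $B$ as in the statement is a sum of these elementary matrices.
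\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Realization}]
The conditions are necessary by the definition of $\Bl$ and by~(\ref{eq:Augmentation}). Assume that they hold. Represent each $x_i$ by a loop in $\wt X_K$. After a small homotopy, these loops project to disjoint knots that are null-homologous in $X_K$, and so define an admissible link $L$. The matrix $\ell-\ell(L)$ is hermitian, has entries in $\Lambda$, and its diagonal entries vanish at $1$. The result now follows from Proposition~\ref{prop:Torsor}.
\end{proof}

\subsection{Trivial Alexander modules and boundary links}
\label{sub:Special}

\begin{proof}[Proof of Corollary~\ref{cor:Trivial}]
A knot of Alexander polynomial one has zero Alexander module, so condition~(1) of Theorem~\ref{thm:main} holds for every concordance between two such knots. Any two of them are topologically concordant, because they are topologically slice~\cite[Theorem 11.7B]{FreedmanQuinn}. For the unknot in the smooth category, we use the product concordance instead. Thus Theorem~\ref{thm:main} shows that $\ell(L)$, up to a change of lifts, is a complete invariant. Its range is given by Theorem~\ref{thm:Realization}.
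\end{proof}

\begin{proposition}
\label{prop:Cycle}
For every $n\geq3$, there are admissible links $L^m=K\cup J_1^m\cup\dots\cup J_n^m$, $m\in\Z$, with $K$ the unknot and all linking numbers zero, no two of which are topologically weakly cobordant, such that for each $I\subsetneq\{1,\dots,n\}$ the links $L^m_I$ are all smoothly weakly cobordant.
\end{proposition}
\begin{proof}
Use Theorem~\ref{thm:Realization} to realize the hermitian matrix with $\ell_{i,i+1}=t-1$ for $i<n$, with $\ell_{n1}=t^m(t-1)$, and with all entries other than these and their transposes equal to zero. The linking numbers vanish by~(\ref{eq:Augmentation}). The product $\ell_{12}\ell_{23}\cdots\ell_{n1}=t^m(t-1)^n$ is independent of the lifts, so it distinguishes the $L^m$. If $I$ is a proper subset, then the non-zero entries of $\ell(L_I^m)$ are indexed by the edges of a disjoint union of paths. The factor $t^m$, if present, can therefore be removed by translating all the lifts on one side of the corresponding edge. Corollary~\ref{cor:Trivial} concludes the proof.
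\end{proof}

\begin{corollary}
Let $L$ be an admissible link such that $K$ is a knot. Then $L$ is weakly cobordant to a boundary link if and only if $\ell(L)=0$ and there is a concordance $C$ from $K$ to some knot $K'$ such that all the $x_i$ vanish in $H_1(X_C;\Lambda)$. It is weakly trivial if and only if, in addition, $K'$ can be taken to be the unknot.
\end{corollary}
\begin{proof}
In a boundary link $L'$, each $J_i'$ bounds a surface which misses a Seifert surface for $K'$ and all the curves $(J_j')^+$. This surface lifts to $\wt X_{K'}$, so $x_i'=0$ and $\ell(L')=0$. The conditions are therefore necessary by Theorem~\ref{thm:main}. If they hold, the same theorem shows that $L$ is weakly cobordant to the split union of $K'$ and an unlink, which is a boundary link.
\end{proof}

\subsection{Weakly trivial sublinks}
\label{sub:Sublinks}

We obstruct condition~(1) with Casson--Gordon invariants. Let $\Sigma_K$ be the double branched cover of a knot $K$. For a non-trivial character $\chi\colon H_1(\Sigma_K)\to\Z/3$, let $s(K,\chi)\in\Q$ be the averaged signature at $1$ of the invariant $\tau(K,\chi)$ of~\cite{CassonGordon}. Set $\omega:=e^{2\pi\sqrt{-1}/3}$ and let $\sigma_A$ be the Levine--Tristram signature function of a knot $A$, with $\sigma_A(1)=0$. We use the following facts.

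\begin{enumerate}
\item[(a)] Suppose that $K$ bounds a locally flat disc with double branched cover $W$, and let $P$ be the kernel of $H_1(\Sigma_K)\to H_1(W)$. Then the linking form vanishes on $P\times P$, and $s(K,\chi)=0$ whenever $\chi$ vanishes on $P$; see~\cite[Theorem 2]{CassonGordon} and its proof. The argument applies to locally flat discs because these have normal bundles~\cite[Section 9.3]{FreedmanQuinn}.
\item[(b)] Let $\eta$ be an unknotted curve disjoint from a Seifert surface for a knot $R$. Let $K$ be obtained by tying a knot $A$, with zero framing, into the strands that pass through a disc bounded by $\eta$. Then $H_1(\Sigma_K)$ is naturally identified with $H_1(\Sigma_R)$, and
$$ s(K,\chi)=s(R,\chi)+2\sigma_A(\omega^{\chi(\wt\eta)}), $$
where $\wt\eta$ is either lift of $\eta$; see~\cite[Theorem 2]{Litherland}.
\item[(c)] The invariant $s$ is additive under connected sum and changes sign when the knot is replaced by its reversed mirror image~\cite{Litherland}.
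\end{enumerate}

Tying knots into the bands of $9_{46}$ in order to rule out some of its slice discs is a well-established technique, see for instance~\cite{CochranHarveyLeidy}. We need a version that involves several bands at once and disappears as soon as any one of them is cut.

Let $N$ be a non-empty finite set. Consider the free group on the symbols $[T]$, where $T\subset N$. For $i\in N$, let $d_i$ be the endomorphism given by $[T]\mapsto[T\sm\{i\}]$. Starting from the word $[N]$, apply the operation $w\mapsto w\,d_i(w)^{-1}$ once for each $i\in N$, in some fixed order, and call the result $w_N$. We also define an integer-valued function on $(\Z/3)^N$ by
$$ \Phi_N(u):=\sum_{T\subset N}(-1)^{|N\sm T|}\,\delta\Big(\sum_{i\in T}u_i\Big), $$
where $\delta(0)=0$ and $\delta(\pm1)=1$.

\begin{lemma}
\label{lem:Word}
The word $w_N$ and the function $\Phi_N$ have the following properties.
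\begin{enumerate}
\item The letter $[T]$ has exponent sum $(-1)^{|N\sm T|}$ in $w_N$, and $d_i(w_N)=1$ for every $i\in N$.
\item If some $u_i$ is zero, then $\Phi_N(u)=0$. There is a $u\in\{\pm1\}^N$ with $\Phi_N(u)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The abelianization of $w_N$ is $\prod_{i\in N}(1-d_i)[N]$, which gives the exponent sums. The $d_i$ are commuting idempotents. Hence $d_i$ kills any word of the form $w\,d_i(w)^{-1}$, and it commutes with each of the later operations. This proves the first assertion.

For the second, note that $\delta(a)=\frac23(1-\re\omega^a)$. Since $N$ is non-empty, the constant terms cancel and
$$ \Phi_N(u)=-\frac23\re\prod_{i\in N}(\omega^{u_i}-1). $$
The product vanishes exactly when some $u_i$ does. For $u\in\{\pm1\}^N$, changing the sign of one coordinate multiplies the product by $-\omega$ or by $-\overline\omega$. These numbers are not real, so the two products cannot both be purely imaginary.
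\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sublinks}]
We first construct the link. The knot $9_{46}$ bounds a disc with two bands, each unknotted and untwisted, with Seifert matrix $\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$. Let $R$ be the connected sum of $n$ copies of this knot, and let $F$ be the boundary connected sum of the surfaces. Call the bands of the $i$-th summand $a_i$ and $b_i$, and let $\alpha_i$ and $\beta_i$ be small circles around them. We lift these circles to a single copy of the complement of $F$ in $\Sigma_R$. The lifts form a basis of $H_1(\Sigma_R)\cong(\Z/3)^{2n}$. The linking form pairs $\alpha_i$ with $\beta_i$ to $\pm\frac13$, and it vanishes on all other pairs of basis elements.

Let $\mathcal{N}$ be the set of minimal subsets of $\{1,\dots,n\}$ that do not belong to $\mathcal{F}$. They are non-empty because $\emptyset\in\mathcal{F}$. For each $N\in\mathcal{N}$, choose a ball $D^2\times[0,1]$ that meets $F$ in one vertical segment of each band $b_i$ with $i\in N$. We take the balls to be disjoint from each other and from the small discs bounded by the $\alpha_i$. We arrange that the segments all run in the same direction, and that their cores lie over points $p_i\in D^2$ which are the vertices of a convex polygon. For $T\subset N$, let $D_T\subset D^2$ be a thin neighborhood of the convex hull of $\{p_i\}_{i\in T}$. The bands meeting $D_T$ are exactly those indexed by $T$, and $\partial D_T$ is homologous to $\sum_{i\in T}\beta_i$ in the complement of $F$.

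Let $b$ be the maximum of the finitely many numbers $|s(R,\chi)|$. Choose a knot $A$ with $|\sigma_A(\omega)|>b$, for instance a sum of trefoils. Divide the ball associated with $N$ into horizontal layers, one for each letter of $w_N$, in order. In the layer of a letter $[T]^{\pm1}$, tie the knot $\pm A$ into the tube over $D_T$, with zero framing; if $T$ is empty, do nothing. Let $K$ be the boundary of the resulting surface, and set $J_i:=\alpha_i$.

These operations change neither the Seifert matrix $V$ nor the linking numbers of the $J_i$ with curves on the surface. The matrix $(V-tV^T)^{-1}$ is a block sum of $2\times2$ matrices with zero diagonal. The vector $v_i$ is, up to sign, the basis vector corresponding to $a_i$, and all the numbers $\lk(J_i,J_j^+)$ vanish. Lemma~\ref{lem:Seifert} therefore gives $\ell(L)=0$. Furthermore, if we set $u_i:=\chi(\beta_i)$, then fact~(b) and the first assertion of Lemma~\ref{lem:Word} give
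\begin{equation}
\label{eq:CG}
s(K,\chi)=s(R,\chi)+2\sigma_A(\omega)\sum_{N\in\mathcal{N}}\Phi_N(u|_N).
\end{equation}

Next, let $I\in\mathcal{F}$. We show that $L_I$ is smoothly slice. Perform $n$ saddle moves on $K$, cutting the band $a_i$ where $J_i$ encircles it if $i\in I$, and cutting $b_i$ if $i\notin I$. Each $J_i$ with $i\in I$ now bounds a disc disjoint from the rest of the link, and we cap it off. Retract the cut bands along themselves. No $N\in\mathcal{N}$ is contained in $I$, so in the ball associated with $N$ at least one band $b_i$ has been removed. In the absence of this band, $\partial D_T$ and $\partial D_{T\s\{i\}}$ enclose the same remaining bands and are isotopic in their complement (or enclose nothing). The contents of the ball are therefore described by the word obtained by applying $d_i$ to each letter of $w_N$.

By Lemma~\ref{lem:Word}, this word reduces to the empty word by successively deleting adjacent pairs of inverse letters. Such a pair ties the slice knot $A\#-A$ into a single tube. It can be removed by a smooth concordance supported over the two layers concerned. After all these concordances, we are left with the boundary of the subsurface of $F$ that contains one band from each summand. This is an unlink with $n+1$ components, which we cap off by discs. The surface bounded by $K$ is connected and has Euler characteristic $(n+1)-n=1$, so it is a disc. Thus $L_I$ is slice.

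Finally, let $I\notin\mathcal{F}$ and suppose that $L_I$ is topologically weakly trivial. By Theorem~\ref{thm:main}, the classes $x_i$ with $i\in I$ vanish in the Alexander module of some concordance from $K$ to the unknot. Cap off this concordance to obtain a slice disc, with double branched cover $W$. The infinite cyclic cover of the exterior of the disc maps to $W$. Hence the classes $\alpha_i$ with $i\in I$ lie in the kernel $P$ of $H_1(\Sigma_K)\to H_1(W)$.

Choose $N\in\mathcal{N}$ contained in $I$, and $u\in\{\pm1\}^N$ with $\Phi_N(u)\neq0$. Linking with a suitable element $\sum_{i\in N}\pm\alpha_i$ defines a character $\chi$ such that $\chi(\beta_i)=u_i$ for $i\in N$ and $\chi(\beta_i)=0$ for $i\notin N$. This element lies in $P$, so fact~(a) shows that $\chi$ vanishes on $P$ and that $s(K,\chi)=0$. By minimality, no other member of $\mathcal{N}$ is contained in $N$. Lemma~\ref{lem:Word} thus shows that the sum in~(\ref{eq:CG}) reduces to the non-zero integer $\Phi_N(u)$. It follows that
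$$ |s(K,\chi)|\geq2|\sigma_A(\omega)|-b>0, $$
which is a contradiction.
\end{proof}

Varying the knot $A$ shows that the linking matrix and the proper sublinks, taken together, can leave infinitely many possibilities for the weak cobordism class.

\begin{corollary}
For every $n\geq1$, there are infinitely many admissible links $L=K\cup J_1\cup\dots\cup J_n$, no two of which are topologically weakly cobordant, such that $K$ is a knot, $\ell(L)=0$, and every proper sublink of $L$ is smoothly slice.
\end{corollary}
\begin{proof}
Apply the preceding construction to the family of all proper subsets of $N:=\{1,\dots,n\}$. Use knots $A_1,A_2,\dots$ for which the numbers $c_m:=|\sigma_{A_m}(\omega)|$ satisfy $c_1>b$ and $c_m>b+2^nc_{m-1}$. Denote the resulting links by $L^m$ and their distinguished components by $K^m$. The proper sublinks containing $K^m$ are slice by the proof of Theorem~\ref{thm:Sublinks}, and the others are unlinks.

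Suppose that $L^m$ and $L^{m'}$ are weakly cobordant, with $m>m'$. The concordance provided by Theorem~\ref{thm:main} gives a slice disc for $K^m\#-K^{m'}$ with the same exterior. The covering transformation acts by $-1$ on the first homology of a double branched cover. Condition~(1) therefore implies that, for each $i$, the kernel $P$ of this disc contains an element of the form $(\alpha_i,\pm\alpha_i)$.

Linking with a suitable signed sum of these elements gives a character $(\chi,\chi')$ that vanishes on $P$, such that $\chi$ and $\chi'$ are non-trivial and $\Phi_N(\chi(\beta_1),\dots,\chi(\beta_n))\neq0$. By facts~(a) and~(c), we have $|s(K^m,\chi)|=|s(K^{m'},\chi')|$. However, since $|\Phi_N|\leq2^n$, equation~(\ref{eq:CG}) gives
$$ |s(K^m,\chi)|\geq2c_m-b>b+2^{n+1}c_{m'}\geq|s(K^{m'},\chi')|. $$
This contradiction completes the proof.
\end{proof}

\end{document}
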